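# Marcus–Lushnikov processes through and beyond gelation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Marcus–Lushnikov processes with kernel comparable to $x^\alpha y+xy^\alpha$, in which particles freeze on exceeding a fraction $\gamma$ of the total mass. We identify the limit equation for every $\gamma\in[0,1]$ and for all times. For $\gamma>0$ we find the sizes of all giant particles, uniformly in time. The key step is to prove that the mass of every solution is continuous, including at the gelation time, which Fournier and Laurençot record as an open problem. We also identify the gelation time with a moment blow-up time. For the kernel $x^\alpha y+xy^\alpha$ and $\gamma>0$ we prove global uniqueness and a law of large numbers. Both can fail for a smooth homogeneous kernel in the same class.

## 1. Introduction

### 1.1 Setting

Fix $\alpha\in(0,1]$ and $0<c<C$, and put $K_\alpha(x,y)=x^\alpha y+xy^\alpha$. Kernels are symmetric, non-negative and measurable on $(0,\infty)^2$. We use two hypotheses.

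**(A)** $K$ is continuous and $cK_\alpha\le K\le CK_\alpha$. As $y\to\infty$, $K(x,y)/y\to l(x)$ locally uniformly on $(0,\infty)$, and $cx^\alpha\le l(x)\le Cx^\alpha$.

**(H)** $K\le CK_\alpha$ everywhere, $K\ge cK_\alpha$ when $1/2\le x/y\le2$, and $l$ is any measurable function with $0\le l(x)\le Cx^\alpha$.

Hypothesis (A) is that of Fournier and Laurençot [FL], except that we take the limit locally uniformly, as in [AIM]. This is automatic for homogeneous kernels. Hypothesis (H) is weaker and also covers $(xy)^{(1+\alpha)/2}$.

For finite measures $(\mu_t)_{t\ge0}$ on $(0,\infty)$, write
$$M_p(t)=\langle\mu_t,x^p\rangle,\qquad G_t=1-M_1(t),\qquad T_{\rm gel}=\inf\{t:G_t>0\}.$$
Put $\Delta\phi(x,y)=\phi(x+y)-\phi(x)-\phi(y)$. A *solution* is a measurable family $(\mu_t)$ with $\sup_tM_0(t)<\infty$ and $M_1(t)\le M_1(0)=1$, such that for some measurable $g$ with $0\le g_t\le G_t$,
$$\langle\mu_t,\phi\rangle=\langle\mu_0,\phi\rangle+\int_0^t\Big[\tfrac12\langle\mu_s\otimes\mu_s,K\Delta\phi\rangle-g_s\langle\mu_s,l\phi\rangle\Big]ds\tag{1}$$
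for all bounded Borel $\phi$. Since $K\le2C(1+x)(1+y)$, this is an identity between finite signed measures, and it suffices to check it on $C_c(0,\infty)$.

We say that $\mu$ solves $(F_\gamma)$ if (1) holds with
$$g_t=G_t-\gamma\lfloor G_t/\gamma\rfloor\quad(0<\gamma\le1),\qquad g_t=0\quad(\gamma=0).$$
Thus $(F_0)$ is Smoluchowski's equation. Since $G_t<1$ always (see §2), $(F_1)$ is Flory's equation.

The $n$-th particle system has total mass $v_n$ and threshold $a_n$. A particle is *active* if its mass is at most $a_n$, and *frozen* otherwise. Each pair of active particles $x,y$ merges at rate $K(x,y)/v_n$. Let $X^n_1(t)\ge X^n_2(t)\ge\cdots$ be the masses, and let $\mu^n_t=v_n^{-1}\sum_i\delta_{X^n_i(t)}$. We assume:

**(I)** $v_n\to\infty$, $a_n\to\infty$ and $a_n/v_n\to\gamma\in[0,1]$. The deterministic measures $\mu_0^n$ converge weakly on $(0,\infty)$ to a finite measure $\mu_0$ with $\langle\mu_0,x\rangle=1$.

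The choice $a_n=v_n$ gives the process without cut-off.

### 1.2 Previous results

Building on Norris [N1, N2] and Fournier–Giet [FG], Fournier and Laurençot [FL, Theorem 2.5] proved the following about subsequential limits.

- If $\gamma=0$, they solve $(F_0)$.
- If $a_n=v_n$, they solve $(F_1)$. Moreover $X_1^n/v_n\to G$ uniformly *away from* $T_{\rm gel}$, and the other large particles are negligible in a time-integrated sense.
- If $0<\gamma<1$, they solve Flory's equation *until $G$ reaches $\gamma$*. Later times are studied only numerically.

They call the continuity of $M_1$ at $T_{\rm gel}$ "a well-known open problem". They also state that they cannot extend to their class Aldous's pre-gelation bound on the largest particle [A], which concerns special kernels.

Later work extends the subsequential Flory limit to general state spaces [AIM, SS], gives general gelation criteria (see [F]), and describes the case $K=xy$, $\gamma=0$ in detail [MN]. As far as I know, the remaining state of the art is as follows.

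- The gelation time is known to be the blow-up time of the second moment for approximately multiplicative kernels [N2] and bilinear kernels [HP].
- Within (A), uniqueness after gelation is known only for kernels of multiplicative type. For $K=xy$ see [NZ, R]. For Flory's equation there are also the eventually multiplicative [N2], bilinear [HP] and eventually conservative [AIM] kernels. None of these covers $K_\alpha$ with $\alpha<1$.
- Norris [N1] gave an example of non-uniqueness. Its kernel is discontinuous and is built on rationally independent masses.

### 1.3 New results

**Theorem 1 (all thresholds, all times).** *Assume (A) and (I). The sequence $(\mu^n)$ is tight, with continuous limits. Let $\mu$ be the limit along a subsequence, realised by Skorokhod's theorem as an almost sure limit. Along this subsequence the following hold.*

*(a) Almost surely, $\mu$ solves $(F_\gamma)$ on $[0,\infty)$.*

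*(b) If $b_n\to\infty$, $b_n\le a_n$ and $b_n/v_n\to0$, then $\sup_{t\ge0}|\langle\mu^n_t,x1_{x>b_n}\rangle-G_t|\to0$ in probability.*

*(c) If $\gamma>0$, then for every $i\ge1$,*
$$\sup_{t\ge0}\Big|\frac{X_i^n(t)}{v_n}-\min\big\{\gamma,\,(G_t-(i-1)\gamma)_+\big\}\Big|\to0\quad\text{in probability.}$$

So giant particles grow one at a time, and each freezes at relative mass exactly $\gamma$. Without cut-off, $X_1^n/v_n\to G$ and $X_2^n/v_n\to0$ uniformly on all of $[0,\infty)$.

**Theorem 2 (the transition).** *Assume (H), and let $\mu$ be any solution.*

*(a) $M_1$ is continuous on $[0,\infty)$.*

*(b) $1/(2CM_{1+\alpha}(0))\le T_{\rm gel}<\infty$, and for $t<T_{\rm gel}$,*
$$M_{1+\alpha}(t)\ge\frac1{2C(T_{\rm gel}-t)}.$$
*Under (A), also $M_{1+\alpha}(t)\le C'/(T_{\rm gel}-t)$, with $C'$ depending only on $c$ and $\alpha$.*

*(c) Suppose $M_2(0)<\infty$, and either $\alpha<1$ or (A) holds. Then $M_2$ is locally bounded on $[0,T_{\rm gel})$ and tends to infinity as $t\uparrow T_{\rm gel}$. All solutions starting from $\mu_0$ have the same gelation time and agree on $[0,T_{\rm gel}]$.*

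The case $\alpha=1$ of (c) is due to Norris [N2].

**Theorem 3 (laws of large numbers).** *Assume (A) and (I).*

*(a) Let $\gamma>0$ and*
$$K(x,y)=xf(y)+yf(x)+\kappa xy,$$
*where $\kappa\ge0$ and $f\ge0$ is continuous with $f(y)=o(y)$ at infinity. This includes $K_\alpha$ for every $\alpha\in(0,1]$. Then $(F_\gamma)$ has exactly one solution starting from $\mu_0$. Hence Theorem 1 holds for the whole sequence, with a deterministic limit and convergence in probability.*

*(b) For any kernel in (A), if $M_2(0)<\infty$, then $\mu^n$ converges in probability on $[0,T_{\rm gel}]$ to a deterministic limit. If $\sup_n\langle\mu_0^n,e^{qx}\rangle<\infty$ for some $q>0$, then for each $T<T_{\rm gel}$ there is $C_T$ such that $\mathbb P(X_1^n(T)\le C_T\log v_n)\to1$.*

**Theorem 4 (subsequences are necessary).** *For every $\alpha\in(0,1]$ there exist a $C^\infty$ kernel satisfying (A), homogeneous of degree $1+\alpha$, and a measure $\mu_0$ on the integers, with the following property. For every $\gamma\in[0,1]$, equation $(F_\gamma)$ has at least two solutions starting from $\mu_0$, and some sequence of particle systems satisfying (I) does not converge in law.*

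Two questions are not settled here. One is uniqueness after gelation for $K_\alpha$ with $\alpha<1$ and $\gamma=0$. The other is whether non-uniqueness can arise from compactly supported data; the datum in Theorem 4 has $T_{\rm gel}=0$.

## 2. Basic estimates

In §§2–3 we assume (H), and $\mu$ is any solution. Time derivatives are understood almost everywhere.

By (1), $t\mapsto\mu_t$ is Lipschitz in total variation. The product rule therefore applies to bounded test functions $\phi_t$ that are Lipschitz in $t$ uniformly in $x$ and have a right derivative $\partial_t^+\phi_t(x)$.

Testing with the subadditive functions $1$ and $x\wedge z$ shows that $M_0$ and $M_1$ are non-increasing. Letting $z\to\infty$ also gives
$$G_t-G_s\ge\int_s^tg_u\langle\mu_u,xl\rangle\,du\qquad(s\le t).\tag{2}$$
The loss rate is bounded on $(0,z]$, so $\mu_t((0,z])\ge e^{-C_zt}\mu_0((0,z])$. Hence $\mu_t\neq0$ and $G_t<1$.

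For bounded $\omega$ of bounded support, symmetrising (1) gives
$$\frac d{dt}\langle\mu_t,x\omega\rangle=\langle\mu_t,x\mathcal L_t\omega\rangle,\tag{3}$$
where
$$\mathcal L_t\omega(x)=\int K(x,y)[\omega(x+y)-\omega(x)]\,\mu_t(dy)-g_tl(x)\omega(x).$$

We often use that $K_\alpha(x,y)\le2x^\alpha y$ for $x\le y$. Set
$$U_t(z)=\langle\mu_t,x1_{x\ge z}\rangle,\qquad S_t(z)=\langle\mu_t,x^{1+\alpha}1_{x<z}\rangle.$$

The first lemma is a form of the gelation estimates of Escobedo–Mischler–Perthame [EMP] and Fournier [F]. Let $p_k=(1-2^{-\alpha/2})2^{-k\alpha/2}$, so that $\sum_{k\ge0}p_k=1$, and let $L=2/(cp_0^2)$.

**Lemma 5.** *The function $\Phi_z(t)=\sum_{k\ge0}p_k\big(1-\langle\mu_t,x\wedge2^kz\rangle\big)$ is non-decreasing, takes values in $[0,1]$, and satisfies $\Phi_z'\ge z^\alpha U_t(z)^2/L$. Consequently*
$$\int_0^\infty U_t(z)^2dt\le Lz^{-\alpha}\qquad\text{and}\qquad\lim_{t\to\infty}G_t=1.\tag{4}$$
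*For $t<T_{\rm gel}$ we have $\frac{p_0}2U_t(2z)\le\Phi_z(t)\le U_t(z)$.*

*Proof.* Let $a=2^kz$ and $u_k=\langle\mu_t,x1_{[a,2a)}\rangle$. We have $\Delta(\cdot\wedge a)\le0$ everywhere. On $[a,2a)^2$ we have $\Delta(\cdot\wedge a)=-a$ and $K\ge ca^{\alpha-1}xy$. By (1) and Cauchy–Schwarz,
$$\Phi_z'\ge\frac c2z^\alpha\sum_kp_k2^{k\alpha}u_k^2\ge\frac c2z^\alpha\frac{(\sum_k u_k)^2}{\sum_k(p_k2^{k\alpha})^{-1}}=\frac{z^\alpha U_t(z)^2}L.$$
Integration gives the first part of (4). The second follows since $M_1(t)\le zM_0(0)+U_t(z)$ for every $z>0$. Before gelation, $\Phi_z=\sum_kp_k\langle\mu_t,(x-2^kz)_+\rangle$, which gives the last claim. ∎

**Lemma 6.** *The function $\Psi_z(t)=\langle\mu_t,x(x\wedge z)^\alpha\rangle+z^\alpha G_t$ is Lipschitz, and $0\le\Psi_z'\le2C\Psi_z^2$. Under (A), $\Psi_{2z}'\ge\frac c2(2^\alpha-1)S_t(z)^2$.*

*Proof.* We have $\Psi_z=z^\alpha-\langle\mu_t,x(z^\alpha-x^\alpha)_+\rangle$. By (3),
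$$\Psi_z'=\iint_{x<z}K\,x\big[((x+y)\wedge z)^\alpha-x^\alpha\big]\mu_t(dx)\mu_t(dy)+g_t\langle\mu_t,xl\,(z^\alpha-x^\alpha)_+\rangle.$$
The bracket is at most $(y\wedge z)^\alpha$ if $y\ge x$, and at most $x^{\alpha-1}y$ if $y<x$. In both cases the integrand is at most $2Cx^{1+\alpha}\,y(y\wedge z)^\alpha$. The last term is at most $Cz^\alpha G_tS_t(z)$. Hence $\Psi_z'\le2CS_t(z)\Psi_z\le2C\Psi_z^2$.

For the lower bound, keep only the region $x\le y<z$ in the formula for $\Psi_{2z}'$. There $K\ge cx^\alpha y$, and $(x+y)^\alpha-x^\alpha\ge(2^\alpha-1)y^\alpha$ by concavity. ∎

## 3. Proof of Theorem 2

### Part (a)

A jump of the mass at time $T$ would have to cross each large scale $z$ within time $O(z^{-\alpha})$ of $T$. We show that it would then leave a fixed amount of mass near every such scale, which is impossible. This idea is modelled on Riordan and Warnke's argument for Achlioptas processes [RW].

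The function $M_1=\sup_z\langle\mu_t,x\wedge z\rangle$ is lower semicontinuous and non-increasing, hence right-continuous. To prove left-continuity, fix $T>0$ and $B\ge1$. Take $z$ so large that $s_z=T-Bz^{-\alpha}>0$.

*Step 1: crossing scale $z$.* By (4), there is $s\in[s_z,T)$ with $U_s(z)\le\sqrt{L/B}$. Let
$$\chi_z(x)=\min\{1,(2-x/z)_+\},\qquad V(t)=\langle\mu_t,x\chi_z\rangle.$$
Then $V(s)\ge M_1(T-)-\sqrt{L/B}$ and $V(T)\le M_1(T)$.

For $x\ge2z$ we have $\mathcal L_t\chi_z(x)=0$. For $x<2z$, the bounds $M_1+g\le1$ and $y^\alpha\min\{1,y/z\}\le yz^{\alpha-1}$ give
$$-\mathcal L_t\chi_z(x)\le C(x^\alpha+xz^{\alpha-1})\le3Cx^\alpha.$$
Therefore
$$M_1(T-)-M_1(T)\le\sqrt{L/B}+3C\int_{s_z}^TS_t(2z)\,dt.\tag{5}$$

*Step 2: persistence at scale $z$.* Choose $\delta\in(0,1]$ with $8C\delta^\alpha\le1/B$. For $t\in[s_z,T]$ put
$$\beta_t=3+(t-s_z)z^\alpha/B\in[3,4],\qquad\omega_t(x)=x^\alpha(\beta_t-x/z)_+.$$
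For $x<\beta_tz$,
$$\omega_t(x+y)-\omega_t(x)\ge-\min\{x^\alpha y/z,\ \omega_t(x)\}.$$
We use the first bound for $y\le\delta z$ and the second for $y>\delta z$. For $x\le4z$,
$$\int_{y\le\delta z}K(x,y)\frac yz\,\mu_t(dy)\le C\Big(x^\alpha\delta+\frac xz(\delta z)^\alpha\Big)\le8C\delta^\alpha z^\alpha\le\beta_t',$$
$$\int_{y>\delta z}K(x,y)\,\mu_t(dy)+g_tl(x)\le C\big(x^\alpha+x(\delta z)^{\alpha-1}\big)\le8Cz^\alpha/\delta.$$
Hence $(\partial_t^++\mathcal L_t)\omega_t\ge-(8Cz^\alpha/\delta)\,\omega_t$ for $x<\beta_tz$. This also holds for $x\ge\beta_tz$, where $\omega_t=\mathcal L_t\omega_t=0$ and $\partial_t^+\omega_t\ge0$. By (3) and Gronwall's lemma,
$$S_t(2z)\le\langle\mu_t,x\omega_t\rangle\le e^{8CB/\delta}\langle\mu_T,x\omega_T\rangle\le4e^{8CB/\delta}S_T(4z).$$

Inserting this in (5) gives
$$M_1(T-)-M_1(T)\le\sqrt{L/B}+12CBe^{8CB/\delta}\big\langle\mu_T,\,x\,(x/z)^\alpha1_{x<4z}\big\rangle.$$
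The last bracket tends to $0$ as $z\to\infty$, by dominated convergence. Now let $B\to\infty$. ∎

### Part (b)

By (4), $T_{\rm gel}<\infty$. Suppose $G_t=0$ and $M_{1+\alpha}(t)<\infty$. Then $\Psi_z(t)\le M_{1+\alpha}(t)$. By Lemma 6, $\Psi_z(s)$ is bounded uniformly in $z$ whenever $0\le s-t<1/(2CM_{1+\alpha}(t))$. Since $G_s\le z^{-\alpha}\Psi_z(s)$, we get $G_s=0$ for these $s$. This proves both lower bounds.

If $Y\ge0$ is finite and non-decreasing on $[t,T)$ and $Y'\ge kY^2$ with $k>0$, then
$$Y(t)\le\frac1{k(T-t)}.\tag{6}$$
Indeed, when $Y(t)>0$, the function $-1/Y$ is negative and non-decreasing, with derivative at least $k$.

Under (A), take $Y=\Psi_{2z}+z^\alpha\Phi_z$ on $[0,T_{\rm gel})$. Lemmas 5 and 6 give
$$Y\le S_t(z)+3z^\alpha U_t(z),\qquad Y'\ge\tfrac c2(2^\alpha-1)S_t(z)^2+(z^\alpha U_t(z))^2/L.$$
So $Y'\ge Y^2/C'$ for some $C'=C'(c,\alpha)$. Apply (6) and let $z\to\infty$. ∎

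### Part (c)

Fix $T<T_{\rm gel}$. On $[0,T]$ let
$$E_z=\langle\mu_t,x(x\wedge z)\rangle=z-\langle\mu_t,x(z-x)_+\rangle.$$
In formula (3) for $E_z'$, only $x<z$ contributes. The integrand is at most $2Cx^{1+\alpha}y(y\wedge z)$ for $y\ge x$, and at most $2Cx^2y^{1+\alpha}$ for $y<x$. Hence
$$E_z'\le4C\,S_t(z)\,E_z.\tag{7}$$

Under (A), part (b) bounds $S_t(z)$ on $[0,T]$, so $E_z$ is bounded there uniformly in $z$.

Now assume only (H), with $\alpha<1$. We use a logarithmic Gronwall argument of Beale–Kato–Majda type. Below, $C_T$ denotes constants independent of $z$ and $b$. Applying (6) to $\Phi_b$ gives $U_t(b)\le C_Tb^{-\alpha}$ for all $b>0$ and $t\le T$. Summing over dyadic blocks gives $S_t(b)\le C_T(1+\log b)$ for $b\ge1$. Also
$$S_t(z)\le S_t(b)+b^{\alpha-1}E_z.$$
With $b=(e+E_z)^{1/(1-\alpha)}$, (7) becomes $E_z'\le C_TE_z\log(e+E_z)$. Again $E_z$ is bounded uniformly in $z$.

In both cases $M_2$ is bounded on $[0,T]$. It tends to infinity at $T_{\rm gel}$ by (b), because $M_{1+\alpha}\le1+M_2$.

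For uniqueness we use [N1, Theorem 2.1] with $\varphi=\sqrt{2C}(1+x)$. It states that if $K(x,y)\le\varphi(x)\varphi(y)$ and $\langle\mu_0,\varphi\rangle<\infty$, then a solution of Smoluchowski's equation on $[0,T)$ with $\langle\mu_t,\varphi^2\rangle$ locally integrable is the only solution there. So two solutions agree before the smaller of their gelation times. Since $M_2$ blows up at that time, their gelation times are equal. They agree at $T_{\rm gel}$ by continuity. ∎

## 4. Proof of Theorem 1

Coagulation cannot increase the number of particles in $(0,z]$, and $\langle\mu_t^n,x\rangle=1$. So by (I), all the $\mu_t^n$ lie in one weakly compact set. For bounded $\phi$, the process $\langle\mu^n_t,\phi\rangle$ has uniformly bounded drift, jumps $O(1/v_n)$, and a martingale part with bracket $O(t/v_n)$. This gives tightness and continuity of the limits.

From now on we work along the given subsequence, so $\mu^n\to\mu$ locally uniformly in time, almost surely.

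Let $v_nF^n_t$ be the total frozen mass. Let $v_n\Lambda_t^n$ be the largest active mass, or $0$ if there is none. Put
$$Z^n=F^n+\Lambda^n.$$
This process is non-decreasing. Indeed, a merger with active product does not decrease $\Lambda^n$. If $x\le y$ merge into a frozen particle, then $F^n$ increases by $(x+y)/v_n$ and $\Lambda^n$ decreases by at most $y/v_n$. At such a time,
$$Z^n_t-Z^n_{t-}\ge x/v_n\ge(x+y-a_n)/v_n.\tag{8}$$

*Step 1: $Z^n\to G$ in $L^1_{\rm loc}$.* We use [FL, Lemma 4.3], which follows by testing with $x^{1-\alpha}(x\wedge b)^\alpha$. It states that, for $0<b<a_n$,
$$\mathbb E\int_0^\infty\frac1{v_n^2}\sum_{i\ne j}X_i^nX_j^n\,1_{\{X_i^n,X_j^n\in[b,a_n]\}}\,dt\le\frac{b^{-\alpha}}{c(1-2^{-\alpha})}.$$
With $H=\langle\mu_t^n,x1_{[b,a_n]}\rangle$, the integrand is at least $H(H-\Lambda^n)_+\ge(H-\Lambda^n)_+^2$.

Put $H_b^n=\langle\mu_t^n,x(1-\chi_b)1_{x\le a_n}\rangle$, with $\chi_b$ as in §3. Since $\Lambda^n-2b/v_n\le H_b^n\le H$, we obtain
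$$\lim_{b\to\infty}\limsup_n\ \mathbb E\int_0^T|H_b^n-\Lambda^n|\,dt=0\qquad\text{for all }T.\tag{9}$$
For $a_n\ge2b$ we have $F^n+H_b^n=1-\langle\mu_t^n,x\chi_b\rangle$. This tends to $G_t$ as $n\to\infty$ and then $b\to\infty$. Hence $\mathbb E\int_0^T|Z^n-G|\,dt\to0$.

*Step 2: the limit is a solution.* Let $\phi\in C_c(0,\infty)$ be supported in $(0,b]$, and let $a_n\ge2b$. The drift of $\langle\mu^n_t,\phi\rangle$ equals
$$\Big\langle\mu_t^n\otimes\mu^n_t,\ K(x,y)\big[\tfrac12\phi(x+y)-\phi(x)\chi_b(y)\big]\Big\rangle-\langle\mu_t^n,l\phi\rangle H_b^n+O(\varepsilon_b+1/v_n).$$
Here $\varepsilon_b=\sup\{|K(x,y)/y-l(x)|:x\in\operatorname{supp}\phi,\ y\ge b\}$ tends to $0$ as $b\to\infty$, and the $1/v_n$ accounts for diagonal terms.

The function in the first term is bounded and continuous. Let $n\to\infty$ and then $b\to\infty$, using (9). We get, in probability,
$$\int_0^t\langle\mu_s,l\phi\rangle\Lambda_s^n\,ds\ \longrightarrow\ \langle\mu_0-\mu_t,\phi\rangle+\frac12\int_0^t\langle\mu_s\otimes\mu_s,K\Delta\phi\rangle\,ds.\tag{10}$$

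Every subsequence has a further subsequence along which, almost surely, $Z^n\to G$ in $L^1_{\rm loc}$ and (10) holds for all rational $t$ and a countable dense set of $\phi$. It suffices to prove the assertions pathwise along such a subsequence, so fix a sample point.

Let $g$ be a weak-$*$ limit point of $\Lambda^n$ in $L^\infty(0,\infty)$. Then $0\le g\le G$, because $\Lambda^n\le Z^n$. By (10), $\mu$ is a solution with this $g$.

*Step 3: uniform convergence.* By Theorem 2(a) and (4), $G$ is continuous, $G_0=0$ and $G_t\to1$. The functions $Z^n$ are non-decreasing with values in $[0,1]$. So their $L^1_{\rm loc}$ convergence implies pointwise convergence, and then by Pólya's theorem,
$$\eta_n:=\sup_{t\ge0}|Z^n_t-G_t|\to0.\tag{11}$$

For fixed $b$ and large $n$,
$$Z_t^n-b_n/v_n\le\langle\mu^n_t,x1_{x>b_n}\rangle\le1-\langle\mu_t^n,x\chi_b\rangle.$$
By Dini's theorem, $1-\langle\mu_t,x\chi_b\rangle\downarrow G_t$ uniformly on each $[0,T]$ as $b\to\infty$. For $t\ge T$, the middle term exceeds $G_t$ by at most $1-G_T$. This proves (b).

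*Step 4: the giant particles.* Let $\gamma>0$. Since $Z_0^n\to0$, no particle is frozen initially when $n$ is large. By (11), the jumps of $Z^n$ are at most $2\eta_n$. So by (8), every frozen particle has mass in $(a_n,a_n+2\eta_nv_n]$.

The number $k=k^n(t)$ of frozen particles is at most $v_n/a_n$, which is bounded. Uniformly in $t$, we therefore have
$$G_t=k\gamma+\Lambda_t^n+o(1),\qquad0\le\Lambda_t^n\le\gamma+o(1).\tag{12}$$
Moreover $X_i^n/v_n=\gamma+o(1)$ for $i\le k$, and $X^n_{k+1}/v_n=\Lambda^n$. Taking $b_n=\sqrt{v_n}$ in (b),
$$X^n_{k+2}/v_n\le\langle\mu_t^n,x1_{x>b_n}\rangle-Z_t^n+2b_n/v_n=o(1).$$
Together with (12), this proves (c).

*Step 5: identification of $g$.* If $\gamma=0$, then $\Lambda^n\le a_n/v_n\to0$, so $g=0$.

Let $\gamma>0$. Wherever $G_t\notin\gamma\mathbb Z$, (12) gives $\Lambda_t^n\to G_t-\gamma\lfloor G_t/\gamma\rfloor$. Each set $\{t:G_t=j\gamma\}$ is an interval. On it $g=0$ almost everywhere, by (2) and because $\langle\mu_t,xl\rangle>0$. This proves (a). ∎

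## 5. Proof of Theorem 3

### Part (a)

Existence follows from Theorem 1. Here $l=f+\kappa x$. The total loss rate of a particle of mass $x$ is
$$\int K(x,y)\mu_t(dy)+g_tl(x)=x\langle\mu_t,f\rangle+h_t\,l(x),$$
where
$$h_t=M_1(t)+g_t=1-\gamma\lfloor G_t/\gamma\rfloor.$$

Suppose two solutions $\mu,\tilde\mu$ agree on $[0,s]$. Since $G$ and $\tilde G$ are continuous and non-decreasing, $h_t$ and $\tilde h_t$ equal the same constant $h$ on some interval $[s,s+\varepsilon]$.

On that interval we use an exponential integrating factor, as is classical for the additive kernel. Put
$$\Theta_t=\int_s^t\langle\mu_u,f\rangle\,du,\qquad\nu_t(dx)=e^{x\Theta_t}\mu_t(dx).$$
For bounded $\phi$ supported in $(0,z]$, the product rule gives
$$\frac d{dt}\langle\nu_t,\phi\rangle=\frac12\langle\nu_t\otimes\nu_t,K(x,y)\phi(x+y)\rangle-h\langle\nu_t,l\phi\rangle.$$
This is a closed equation for the restriction of $\nu_t$ to $(0,z]$. Its right side is locally Lipschitz in total variation, since $K$ and $l$ are bounded there. By Gronwall's lemma, $\nu_t=\tilde\nu_t$.

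Both $\Theta$ and $\tilde\Theta$ now solve
$$\Theta_t'=\langle\nu_t,fe^{-x\Theta_t}\rangle,\qquad\Theta_s=0.$$
The right side is non-increasing in $\Theta_t$, so $\frac d{dt}(\Theta-\tilde\Theta)^2\le0$. Hence $\mu=\tilde\mu$ on $[s,s+\varepsilon]$. The set of times of agreement is closed, so the solutions agree on $[0,\infty)$. ∎

### Part (b)

The first assertion follows from Theorems 1(a) and 2(c). For the second, choose $q_*>0$ with $E_*=\sup_n\langle\mu_0^n,x^3e^{q_*x}\rangle<\infty$. Given $B>0$ and $q\in(0,q_*]$, put
$$q_t=qe^{-16CBt},\qquad E_t=\langle\mu_t^n,x^3e^{q_tx}\rangle,\qquad D_t=\langle\mu_t^n,x^{1+\alpha}e^{q_tx}\rangle.$$

**Claim.** *If $r\ge1$ and $\sup_{t\le T}\langle\mu_t,x^{1+\alpha}e^{qx}\chi_r\rangle\le B-2$, then*
$$\liminf_n\mathbb P\Big(\sup_{t\le T}E_t\le r\Big)\ge1-E_*e^{24CBT}/r.$$

For $\phi=x^3e^{q_tx}$ and $x\le y$,
$$K\Delta\phi\le2Cx^\alpha y\cdot x\,\phi'(x+y)\le Cx^{1+\alpha}e^{q_tx}(24y^3+16q_ty^4)e^{q_ty}.$$
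Let $\sigma=\inf\{t:D_t>B\}$. Before $\sigma$, the decrease of $q_t$ absorbs the $y^4$ term. So $e^{-24CB(t\wedge\sigma)}E_{t\wedge\sigma}$ is a non-negative supermartingale. Hence $\sup_{t\le T\wedge\sigma}E_t\le r$ with probability at least $1-E_*e^{24CBT}/r$.

Also,
$$D_t\le\langle\mu_t^n,x^{1+\alpha}e^{qx}\chi_r\rangle+E_t/r.$$
With probability tending to one, the first term is below $B-1$ throughout $[0,T]$. On the intersection of the two events, $D_{T\wedge\sigma}<B$, so $\sigma>T$. This proves the claim.

First apply the claim with $B=2+e\sup_{[0,T]}M_{1+\alpha}$, with $r$ large and $q=1/(2r)$. The resulting lower bound is positive and $\mu$ is deterministic on $[0,T]$. Hence $\sup_{t\le T}\langle\mu_t,x^3e^{q'x}\rangle\le r$, where $q'=q_T$.

Apply it again with $q=q'$, with $B=2+\sup_{t\le T}\langle\mu_t,x^{1+\alpha}e^{q'x}\rangle$, and with arbitrary $r$. This shows that $\langle\mu_T^n,x^3e^{q''x}\rangle$ is bounded in probability for a fixed $q''>0$. A particle of mass at least $(\log v_n)/q''$ would contribute at least $((\log v_n)/q'')^3$ to it. So we may take $C_T=1/q''$. ∎

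## 6. Proof of Theorem 4

We build an infinite chain of size classes in which each class consumes the one below. Either the even classes or the odd classes survive. This alternation is the mechanism of Norris's example [N1, §3]. The work here is to realise it with a homogeneous kernel in (A), for which all sizes interact and particles can grow out of their class.

### 6.1 Construction

Let $Q=24$ and $\delta=1/(12Q^2)$. Fix $D$ with $e^{-D/4}<\delta$, and let $R$ be a large integer. Choose a smooth $\theta:(0,\infty)\to[0,1]$ that equals $1$ on $[R/2,QR]$ and is supported in $[R/4,2QR]$. Define the symmetric kernel $K$ by
$$K(x,y)=\theta(y/x)\,x^\alpha y+R^{-2}K_\alpha(x,y)\qquad(x\le y).$$
It is smooth and homogeneous. It satisfies (A) with $c=R^{-2}$ and $C=2$, and $l(x)\le2R^{-2}x^\alpha$. We call its two terms *fast* and *slow*.

For $j\ge1$ set
$$x_j=R^j,\qquad w_j=2^{-j},\qquad\rho_j=w_j/x_j,\qquad\lambda_j=x_j^\alpha w_j,\qquad\tau_{j+1}=D/\lambda_j.$$
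Note that $\lambda_{j+1}/\lambda_j=R^\alpha/2$. Define the windows
$$I_j=[x_j,Qx_j],\qquad J_j=[x_j/16,\,2Q^2x_j],$$
and the initial data, each of mass one,
$$\mu_0^{(\infty)}=\sum_{j\ge1}\rho_j\delta_{x_j},\qquad\mu_0^{(N)}=\sum_{j=1}^N\rho_j\delta_{x_j}+\frac{2^{-N}}{x_1}\delta_{x_1}.$$

Let $N\ge6$, and let $\mu$ be any solution starting from $\mu_0^{(N)}$. The symbols $O$ and $o$ refer to $R\to\infty$. They are uniform in $j$, in $N$ and in the solution.

Let $\mathcal C_t$ be the image of $\frac12\int_0^tK\,\mu_s\otimes\mu_s\,ds$ under $(x,y)\mapsto(x\wedge y,x\vee y)$. It counts collisions, with $x\le y$ always. Split it as $\mathcal C^{\rm f}_t+\mathcal C_t^{\rm s}$ according to the two terms of $K$. For bounded $\phi\ge0$ and $s\le t$, (1) gives
$$\langle\mu_t,\phi\rangle\le\langle\mu_s,\phi\rangle+\int\Delta\phi\;d(\mathcal C_t-\mathcal C_s).\tag{13}$$

### 6.2 Leakage between classes

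**Lemma 7.** *For $j\ge5$ and $R$ large, the following hold.*

*(i) $B_j:=\mathcal C_{\tau_{j-1}}\{y<x_j/16\le x+y\}=o(\rho_j)$. For $t\le\tau_{j-1}$, $\mu_t(J_j)\le\mu_0(J_j)+B_j\le2\rho_j$.*

*(ii) $\mu_t(J_j\setminus[x_j,2x_j])=o(\rho_j)$ for $t\le\tau_{j+1}$.*

*(iii) $\int_{y\in I_j}x\,d\mathcal C^{\rm f}_{\tau_j}\le5w_j$.*

*(iv) $\Psi_{x_j}(t)\le16\lambda_j$ for $t\le\tau_j$.*

*Proof.* Put $P_t(z)=\int_{y<z}xy^\alpha\,d\mathcal C_t$. For $\phi(u)=u^{1+\alpha}1_{u<z}$ and $x\le y$,
$$\Delta\phi+z^{1+\alpha}1_{y<z\le x+y}\le4xy^\alpha1_{y<z}.$$
So (13) gives
$$S_t(z)+z^{1+\alpha}\,\mathcal C_t\{y<z\le x+y\}\le S_0(z)+4P_t(z).\tag{14}$$

If $i\ge2$ and $z\le x_{i+1}$, then $S_0(z)\le2\lambda_i$. Hence $Y(t)=2\lambda_i+4P_t(z)$ dominates $S_t(z)$. Fast collisions have $x\le4y/R$, so
$$Y'\le4Y\big(S_t(4z/R)+2R^{-2}Y\big).$$
Let $j\ge4$. We apply this three times on $[0,\tau_j]$, where $\tau_j=D/\lambda_{j-1}$.

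1. Take $z=x_{j-1}$ and $i=j-2$. Then $Y'\le8Y^2$ and $\lambda_{j-2}\tau_j=o(1)$. Hence $S_t(x_{j-1})\le3\lambda_{j-2}$.

2. Take $z=x_j/4$ and $i=j-1$. While $Y\le3\lambda_{j-1}$, we have $(\log Y)'\le12\lambda_{j-2}+24R^{-2}\lambda_{j-1}=o(1/\tau_j)$. Hence
$$S_t(x_j/4)\le3\lambda_{j-1},\qquad P_{\tau_j}(x_j/4)=o(\lambda_{j-1}).\tag{15}$$

3. Take $z=x_{j+1}/16$ and $i=j$. While $Y\le2e^{13D}\lambda_j$, we have $(\log Y)'\le(12+o(1))\lambda_{j-1}$. Hence $Y\le2e^{13D}\lambda_j$ throughout.

By the third bound and (14),
$$B_{j+1}=O(\lambda_jx_{j+1}^{-1-\alpha})=O(R^{-\alpha}\rho_{j+1}).$$
For any interval $J$ with least element $z$, we have $\Delta1_J\le1_{y<z\le x+y}$. This proves (i). It also gives $\mu_t([x_j/16,x_j))\le B_j$ for $t\le\tau_{j-1}$.

Next let $j\ge5$ and $z=x_j/4$. Take $\phi(u)=(u-a)_+1_{u<z}$, with $a=x_{j-1}$ or $a=x_{j-1}/(4Q)$. If $y<z$, then
$$\Delta\phi\le x1_{y\ge a/2}\le2a^{-\alpha}xy^\alpha.$$
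If $y\ge z$, then $\Delta\phi=-\phi(x)$. By (13) and (15), for $t\le\tau_j$,
$$\langle\mu_t,\phi\rangle+\int_{y\ge z}\phi(x)\,d\mathcal C_t\le\langle\mu_0,\phi\rangle+o(w_j).$$

For $a=x_{j-1}$ we have $\langle\mu_0,\phi\rangle=0$, so $\mu_t((2x_{j-1},x_j/4))=o(\rho_{j-1})$. Shifting the index completes the proof of (ii).

For $a=x_{j-1}/(4Q)$ we have $\langle\mu_0,\phi\rangle\le2w_j$. A fast collision with $y\in I_j$ has $2a\le x<z$, so $\phi(x)\ge x/2$. This gives (iii).

Finally, $\Psi_{x_{j-2}}(0)\le3\lambda_{j-2}$. By Lemma 6, $\Psi_{x_{j-2}}\le4\lambda_{j-2}$ on $[0,\tau_j]$. Since $\Psi_{x_j}\le R^{2\alpha}\Psi_{x_{j-2}}$, we get (iv). ∎

### 6.3 Alternation

Call class $j$ *alive* if $\mu_t(I_j)\ge\rho_j/2$ for all $t\le\tau_j$. Call it *dead* if $\mu_{\tau_{j+1}}(J_j)\le\delta\rho_j$.

**Lemma 8.** *Let $R$ be large and $5\le j\le N$.*

*(a) If class $j+1$ is alive, then class $j$ is dead.*

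*(b) If class $j+1$ is dead, then class $j$ is alive.*

*Proof of (a).* Consider collisions with $x\in[x_j,2x_j]$ and $y\in I_{j+1}$. They have $\theta(y/x)=1$ and $\Delta1_{J_j}=-1$. On $[0,\tau_{j+1}]$, each such $x$ undergoes them at rate at least $x_j^\alpha x_{j+1}\rho_{j+1}/2=\lambda_j/4$.

By Lemma 7(ii), $u(t)=\mu_t(J_j)$ satisfies
$$u'\le\beta(t)-\tfrac14\lambda_j\big(u-o(\rho_j)\big),$$
where $\beta\ge0$ is the rate of collisions with $y<x_j/16\le x+y$. Its integral over $[0,\tau_{j+1}]$ is at most $B_j$. Hence $u(\tau_{j+1})\le(e^{-D/4}+o(1))\rho_j\le\delta\rho_j$.

*Proof of (b).* We first count the fast collisions with $x\in I_j$ up to time $\tau_j$. All of them have $y\in J_{j+1}$. By Lemma 7(i), their number before time $\tau_{j+2}$ is
$$O\big(x_j^\alpha x_{j+1}\rho_j\rho_{j+1}\tau_{j+2}\big)=O(\rho_j\lambda_j/\lambda_{j+1})=o(\rho_j).$$

On $[\tau_{j+2},\tau_j]$ we use (13) with $\phi(u)=(3Q^2x_{j+1}-u)1_{J_{j+1}}(u)$. Each counted collision has $\Delta\phi\le-x_j$. Every other collision has $\Delta\phi\le3Q^2x_{j+1}1_{y<x_{j+1}/16\le x+y}$. Since class $j+1$ is dead, the number counted on this interval is at most
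$$\frac{3Q^2x_{j+1}}{x_j}(\delta\rho_{j+1}+B_{j+1})=\big(\tfrac18+o(1)\big)\rho_j.$$
Thus
$$\mathcal C^{\rm f}_{\tau_j}\{x\in I_j\}\le\big(\tfrac18+o(1)\big)\rho_j.\tag{16}$$

Now use (1) with $\phi(u)=(1-u/(Qx_j))1_{I_j}(u)$. We have $\langle\mu_0,\phi\rangle=\frac{23}{24}\rho_j$ and
$$-\Delta\phi(x,y)\le1_{x\in I_j}+1_{y\in I_j}\,\frac x{Qx_j}.\tag{17}$$
By (16) and Lemma 7(iii), fast collisions up to time $\tau_j$ decrease $\langle\mu_t,\phi\rangle$ by at most $(\frac18+\frac5{24}+o(1))\rho_j$.

It remains to bound the slow collisions and the $g$ term. Each summand in (17) is at most $1_{u\in I_j}\min\{1,u'/x_j\}$, with $(u,u')=(x,y)$ or $(y,x)$. For $u\in I_j$,
$$K_\alpha(u,u')\min\{1,u'/x_j\}\le2Q\,u'(u'\wedge x_j)^\alpha,\qquad g_tl(u)\le2QR^{-2}x_j^\alpha G_t.$$
By Lemma 7(i) and (iv), these terms decrease $\langle\mu_t,\phi\rangle$ by at most
$$4QR^{-2}\int_0^{\tau_j}\mu_t(I_j)\Psi_{x_j}(t)\,dt=O(R^{-2}\lambda_j\tau_j\rho_j)=o(\rho_j).$$
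Altogether, for $t\le\tau_j$,
$$\mu_t(I_j)\ge\langle\mu_t,\phi\rangle\ge\big(\tfrac58-o(1)\big)\rho_j\ge\rho_j/2.\qquad∎$$

### 6.4 Conclusion

Fix $R$ large. Since $\mu_0^{(N)}(J_{N+1})=0$, class $N+1$ is dead by Lemma 7(i). By Lemma 8 and downward induction, class $5$ is alive when $N$ is odd and dead when $N$ is even.

Choose a continuous $\psi$ with $1_{I_5}\le\psi\le1_{J_5}$. Every solution starting from $\mu_0^{(N)}$ then satisfies
$$\langle\mu_{\tau_6},\psi\rangle\ge\rho_5/2\quad(N\text{ odd}),\qquad\langle\mu_{\tau_6},\psi\rangle\le\delta\rho_5\quad(N\text{ even}).\tag{18}$$

Fix $\gamma\in[0,1]$. Consider the system with $\lfloor k\,\mu_0^{(N)}(\{x_j\})\rfloor$ particles of mass $x_j$ for each $j\le N$. Let $v$ be its total mass, and take the threshold $\gamma v$, or $\sqrt v$ if $\gamma=0$. As $k\to\infty$, these systems satisfy (I) with limit $\mu_0^{(N)}$.

By Theorem 1(a) and (18), we may choose $k=k(N)$ so that the corresponding process $\mu^N$ has the following properties.

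- Its total mass is at least $N$, and $\mu^N_0$ is within $1/N$ of $\mu_0^{(N)}$ in total variation.
- With probability at least $1-1/N$, the quantity $\langle\mu^N_{\tau_6},\psi\rangle$ is at least $\rho_5/3$ if $N$ is odd, and at most $\rho_5/4$ if $N$ is even.

The sequence $(\mu^N)$ satisfies (I) with limit $\mu_0^{(\infty)}$. By Theorem 1(a), its limit points along odd and along even $N$ all solve $(F_\gamma)$ from this datum. The former satisfy $\langle\mu_{\tau_6},\psi\rangle\ge\rho_5/3$ almost surely, and the latter satisfy $\langle\mu_{\tau_6},\psi\rangle\le\rho_5/4$ almost surely. So there are at least two solutions, and $(\mu^N)$ does not converge in law. ∎
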